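\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\calL}{\mathcal{L}}

\title[A Short Proof of the Convergence of Free Boundaries]{A Short Proof of the Convergence of Free Boundaries in the Incompressible Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tong and Zhang proved that the free boundaries of the porous medium equation with drift and source terms converge in the Hausdorff distance as the exponent tends to infinity. We give a short proof of their theorem under the same hypotheses. The main step is a Hopf--Lax inequality linking two pressures that are close in $L^1$. Combined with one explicit barrier, it shows that, away from the transported initial support, a single zero of one pressure forces the other to vanish on a ball slightly earlier. No iteration and no non-degeneracy estimate is needed. The proof also shows that the supports converge without any assumption of strict expansion.
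\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and $T>0$. We study the porous medium equation with a drift $b$ and a growth rate $f$,
\begin{equation}\label{pme}
\pa_t\varrho=\Delta\varrho^m+\na\cdot\big(\varrho\, b(x,t)\big)+\varrho f(x,t,p)\quad\text{in }Q_T:=\R^d\times(0,T),
\end{equation}
where $p=P_m(\varrho):=\frac{m}{m-1}\varrho^{m-1}$. In models of tumor growth, $\varrho\geq0$ is the density of the cells and $p$ is the pressure. In terms of the pressure, the equation is
\begin{equation}\label{pressure}
\pa_tp=(m-1)p\big(\Delta p+F(x,t,p)\big)+|\na p|^2+b\cdot\na p,\qquad F:=\na\cdot b+f.
\end{equation}
A solution $p_m$ with compactly supported data occupies a bounded region $\Omega_m(t):=\{p_m(\cdot,t)>0\}$, whose edge $\Gamma_m(t):=\pa\Omega_m(t)$ is the free boundary.

For suitable data, $p_m$ converges in $L^1(Q_T)$ as $m\to\infty$ to the pressure $p_\infty$ of a Hele-Shaw-type flow. For this \emph{incompressible limit}, see \cite{PQV,KPW,DS,Chu,TZ}. Convergence in $L^1$ does not by itself control the sets $\Omega_m(t)$, and still less their boundaries. Tong and Zhang \cite[Theorems 6.2--6.4]{TZ} showed that both do converge, provided that the supports expand strictly at time $0$, uniformly in $m$. The purpose of this paper is to give a simpler proof. We describe the argument first; the precise statements are Proposition \ref{P.key} and Theorems \ref{T.supp}--\ref{T.fb}.

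\subsection{Strict expansion for a pair of solutions}

The proof in \cite{TZ} extends the method of Caffarelli and Friedman \cite{CF}. Two lemmas relate the motion of the free boundary to local averages of the pressure. Three iteration arguments then carry the strict expansion from time $0$ to all times and scales, and this yields a non-degeneracy estimate. Only after that are different solutions compared.

We compare two solutions from the outset. Let $\xi$ be a streamline, that is, an integral curve of $-b$, which starts at a definite distance from $\Omega_m(0)$. Proposition \ref{P.key} states that, for $s<t$ and $h=c(t-s)^\gamma$,
\begin{equation}\label{intro}
p_l(\xi(t),t)=0\ \text{ and }\ \|p_m-p_l\|_{L^1(Q_T)}\leq h^{d+2}
\quad\Longrightarrow\quad p_m(\cdot,s)=0\ \text{ in }B(\xi(s),h).
\end{equation}
Here $l=\infty$ is allowed. The proof has two steps.
\begin{enumerate}[(1)]
\item Integrating the Aronson--B\'enilan estimate along curves gives a Hopf--Lax inequality, which bounds a pressure by its later values. We apply it once to $p_m$ and once to $p_l$, and switch from one to the other at an intermediate point where they nearly agree. This shows that $p_m=O(r^2)$ within distance $r$ of the streamline, for every $r\geq h$.
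\item Under such a bound, a ball of radius $r$ on which $p_m$ vanishes shrinks at speed $O(r)$, as an explicit barrier shows. Hence the ball survives until time $s$.
\end{enumerate}

\subsection{Convergence of the free boundaries}

Suppose that $p_m\to p_\infty$ in $L^1(Q_T)$ and that the sets $\Omega_m(0)$ are Cauchy in the Hausdorff distance. Elementary arguments turn \eqref{intro} into the following conclusions.
\begin{enumerate}[(i)]
\item The sets $\Omega_m(t)$ are Cauchy in the Hausdorff distance, uniformly in $t\in[0,T)$, and $\Omega_\infty(t)$ lies in a small neighborhood of $\Omega_m(t)$ for large $m$.
\item Suppose also that the supports expand strictly at time $0$, uniformly in $m$. Then, after any positive time, each free boundary point of $p_m$ is close in space-time to the free boundary of $p_l$, for all large $m<\infty$ and $l\leq\infty$.
\item If in addition $\Omega_m(0)\to\Omega_\infty(0)$, then $\Omega_m(t)\to\Omega_\infty(t)$, and (ii) also holds for the boundary points of the space-time support of $p_\infty$.
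\end{enumerate}
These contain the three convergence theorems of \cite{TZ}; see Remark \ref{R.compare}. The uniform strict expansion and non-degeneracy of \cite[Proposition 5.8]{TZ} are no longer ingredients, but they follow in a few lines (Corollary \ref{C.strict}). We do not revisit the bounds on the Hausdorff dimension in \cite[Section 7]{TZ}, which are a separate application under further hypotheses.

\subsection{Other related works}

Most of our tools are known. The estimate in Proposition \ref{P.AB} goes back to \cite{AB}. In the present generality it is \cite[Proposition 3.1]{TZ}, and the proof we include is a condensed form of the computation there. Integrating such an estimate along curves is the method of Li and Yau \cite{LY}, which Auchmuty and Bao \cite{AuB} applied to the porous medium equation.

The idea of feeding a Hopf--Lax inequality into a barrier to obtain strict expansion is due to Collins, Jacobs and Kim \cite{CJK}, and theirs is the closest earlier argument. They use it for a single solution of an incompressible model with nutrient and without drift; see also \cite{CKM}. What we add is the version for two solutions (Lemma \ref{L.two}), and the observation that the resulting statement \eqref{intro} implies the whole convergence theorem.

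The use of streamlines and of radial barriers centered on them follows \cite{KZ,TZ}, and tracing a point back to the initial support is taken from \cite{TZ}. Hausdorff convergence of positive sets was proved earlier in \cite[Theorem 1.5]{MPQ} for $b=0$ and $f=f(p)$, and in \cite{AKY} for certain gradient drifts with $f=0$.

\subsection{Organization of the paper}

Section \ref{S.prelim} fixes the setting and recalls the classical construction of solutions for fixed $m$, which is the only fact about \eqref{pme} that we quote. Steps (1) and (2) above are carried out in Sections \ref{S.AB} and \ref{S.barrier}. They are combined in Section \ref{S.key}, and the convergence theorems are deduced in Section \ref{S.conv}.

\section{Preliminaries}\label{S.prelim}

\subsection{Notations}

\begin{itemize}
\item $B(x,r)$ is an open ball, $B_r:=B(0,r)$, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The distance from a point to a set is $d(x,U)$, and $d_H$ is the Hausdorff distance.

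\item A \emph{streamline} is a solution $\xi:[0,T)\to\R^d$ of $\xi'=-b(\xi,t)$. With $L:=\|\na b\|_\infty$, any two streamlines satisfy, for all $s,t\in[0,T)$,
\[
|\xi(t)-\zeta(t)|\leq e^{LT}|\xi(s)-\zeta(s)|,\qquad |\xi(t)-\xi(s)|\leq\|b\|_\infty|t-s|.
\]
We use these bounds without comment.

\item A constant is \emph{universal} if it depends only on $d$, $T$ and the bounds in (A1)--(A3) below. In particular, it does not depend on $m$. The letters $C,c$ denote positive universal constants. We set $\Lambda:=1+\|\na\cdot b\|_\infty+\|f_+\|_\infty$.
\end{itemize}

\subsection{Assumptions}

All the hypotheses are taken from \cite{TZ}. Since only large exponents matter, we take $m\geq2$. The first three are in force throughout.
\begin{enumerate}
\item[(A1)] The functions $b$, $\na b$, $\na^2b$, $\pa_tb$, $\na\pa_tb$ are bounded. So are $f_+$, $f(\cdot,\cdot,0)$ and the first derivatives of $f$ in $(x,t,p)$.
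\item[(A2)] $F-p\,\pa_pF\geq\sigma$ on $Q_T\times[0,\infty)$ for some $\sigma>0$.
\item[(A3)] The initial pressures $p_m^0\geq0$ are continuous, uniformly bounded, and supported in a fixed ball.
\end{enumerate}
Let $\varrho_m$ be the bounded weak solution of \eqref{pme} with data $P_m^{-1}(p_m^0)$. It is continuous on $\R^d\times[0,T)$, and we put $p_m:=P_m(\varrho_m)$. Whenever the index $\infty$ appears, we assume
\begin{enumerate}
\item[(L1)] $p_m\to p_\infty$ in $L^1(Q_T)$ as $m\to\infty$.
\end{enumerate}
As in \cite{TZ}, the limit is defined at every point of $\R^d\times[0,T)$ by
\begin{equation}\label{rep}
p_\infty(x,t)=\limsup_{\eps\to0^+}\frac{1}{\eps|B_\eps|}\int_0^\eps\int_{B(x,\eps)}p_\infty(y,t+s)\,dy\,ds,
\end{equation}
which gives a meaning to $\Omega_\infty(t)$ and $\Gamma_\infty(t)$. The remaining hypotheses are invoked only where stated.
\begin{enumerate}
\item[(L2)] $d_H(\Omega_m(0),\Omega_l(0))\to0$ as the finite indices $m,l$ tend to $\infty$.
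\item[(L3)] $d_H(\Omega_m(0),\Omega_\infty(0))\to0$ as $m\to\infty$.
\item[(S)] For every small $\tau>0$ there is $r_\tau>0$ such that $B(\xi(\tau),r_\tau)\subseteq\Omega_m(\tau)$ for all $m\in[2,\infty)$ and all streamlines with $\xi(0)\in\Omega_m(0)$.
\end{enumerate}
Classes of data satisfying (L1) and (S) are given in \cite[Theorem 3.3 and Section 5.1]{TZ}.

\subsection{Preliminary results}

We use the standard construction of the solution in the following form. Fix $m<\infty$. Let $b^k,f^k$ be mollifications of $b,f$, and let $p^k$ solve \eqref{pressure} with these coefficients and with initial data equal to $1/k$ plus a mollification of $p_m^0$. Then
\begin{equation}\label{approx}
\begin{gathered}
\text{each $p^k$ is smooth and positive, with bounded derivatives of every order,}\\
\text{and $p^k\to p_m$ uniformly on $\R^d\times[0,T)$.}
\end{gathered}
\end{equation}
Indeed, barriers independent of $x$ keep $\varrho^k:=P_m^{-1}(p^k)$ between two positive constants, the upper one independent of $k$, so \cite[Chapter V]{LSU} applies. The $\varrho^k$ are equicontinuous by \cite{DiB}. Testing \eqref{pme} against $e^{-\langle x-z\rangle}$ then shows that $\varrho^k(z,t)$ is small when $k$ and $|z|$ are large. Finally, the limit is identified by the uniqueness of weak solutions; see \cite{V,Chu}. No uniformity in $m$ is claimed or needed in \eqref{approx}. For large $k$, the coefficients $b^k,f^k$ satisfy (A1) uniformly, and (A2) with $\sigma/2$.

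Here is the form of the comparison principle that we need.

\begin{lemma}\label{L.comp}
Let $m<\infty$ and $[t_1,t_2]\subset[0,T)$. For $t\in[t_1,t_2]$, let $D(t)$ be a ball whose center and radius are $C^1$ in $t$. Let $\psi$ be $C^2$ in $x$ and $C^1$ in $t$, with $\na\psi\neq0$ on $\{\psi=0\}$, and suppose that
\begin{equation}\label{super}
\Delta\psi\leq-\Lambda,\qquad\pa_t\psi\geq|\na\psi|^2+b\cdot\na\psi\qquad\text{wherever $x\in D(t)$ and $\psi>0$.}
\end{equation}
If $p_m\leq\psi_+$ in $D(t_1)$ at time $t_1$, and $p_m<\psi$ on $\pa D(t)$ for all $t\in[t_1,t_2]$, then $p_m\leq\psi_+$ in $D(t)$ for all $t\in[t_1,t_2]$. The same holds for $D(t)\equiv\R^d$ if $\{\psi\geq0\}$ is bounded.
\end{lemma}

\begin{proof}
Let $u:=P_m^{-1}(\psi_+)$, so that $\na u^m=u\na\psi$. Since $\na\psi\neq0$ on $\{\psi=0\}$, the distributions $\pa_tu$, $\na u$ and $\Delta u^m$ are integrable functions on our domain. By \eqref{super},
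\[
\pa_tu\geq\Delta u^m+\na\cdot(ub)+\|f_+\|_\infty u.
\]
Put $w:=(\varrho^k-u)_+$ and $W:=((\varrho^k)^m-u^m)_+$. Then $W\leq C'w$ with $C'$ independent of $k$, and Kato's inequality gives
\[
\pa_tw\leq\Delta W+\na\cdot(wb^k)+\|f_+\|_\infty w+\big|\na\cdot\big(u(b^k-b)\big)\big|.
\]
The last term tends to $0$ in $L^1$. By \eqref{approx}, $w(\cdot,t_1)\to0$ uniformly, and $w$ vanishes near $\pa D(t)$ for large $k$. Now integrate over $D(t)$ against $e^{-\langle x\rangle}$, apply Gronwall's inequality, and let $k\to\infty$.
\end{proof}

The usual paraboloid $\psi=\Lambda(R(t)^2-|x|^2)$, with $R'=2\Lambda R+\|b\|_\infty$, satisfies \eqref{super} in $\R^d$, and $\psi_+(\cdot,0)\geq p_m^0$ if $R(0)$ is large. Hence there is a universal constant $\bar p$ such that
\begin{equation}\label{bound}
p_m\leq\bar p-1\qquad\text{for all }m\in[2,\infty].
\end{equation}

\section{The Aronson--B\'enilan and Hopf--Lax Estimates}\label{S.AB}

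\begin{proposition}\label{P.AB}
There is a universal $C_0$ such that, for each $m\in[2,\infty)$ and all large $k$, the approximation $p=p^k$ satisfies
\begin{equation}\label{AB}
(m-1)\big(\Delta p+F^k(x,t,p)\big)\geq-C_0-\frac1t\quad\text{in }Q_T,\qquad F^k:=\na\cdot b^k+f^k.
\end{equation}
\end{proposition}

\begin{proof}
Take $k$ so large that $p\leq\bar p$, and drop it from the notation. Set
\[
n:=m-1,\qquad q:=\Delta p+F,\qquad\calL:=\pa_t-np\Delta-(2m\na p+b)\cdot\na.
\]
Subscripts on $F$ denote partial derivatives of the function $F(x,t,p)$. From \eqref{pressure},
\[
\calL p=npF-(2m-1)|\na p|^2\leq n\big(\Lambda\bar p-|\na p|^2\big).
\]
Next, insert \eqref{pressure} in $\pa_tq=\Delta\pa_tp+F_t+F_p\pa_tp$ and use $\na\Delta p=\na q-F_x-F_p\na p$. This gives
\begin{align*}
\calL q&=nq(q-F+pF_p)+2|\na^2p|^2+2\na b:\na^2p\\
&\qquad+(\Delta b-2F_x)\cdot\na p-F_p|\na p|^2+F_t-b\cdot F_x\\
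&\geq nq(q-F+pF_p)-a\big(1+|\na p|^2\big)
\end{align*}
for a universal $a>0$, by Young's inequality and (A1). Let
\[
Z:=nq+a(\bar p-p)+a'+\frac1t,\qquad a':=\frac{2a(1+\Lambda\bar p)}{\sigma}.
\]
When the two inequalities are combined, the gradient terms cancel, and
\[
\calL Z\geq\Big[(nq)^2-\frac1{t^2}\Big]+n\Big[-nq\,(F-pF_p)-a(1+\Lambda\bar p)\Big].
\]
Where $Z\leq0$ we have $-nq\geq a'+1/t$. As $F-pF_p\geq\sigma/2$, both brackets are non-negative there. Moreover, $q$ and the coefficients of $\calL$ are bounded, and so $Z>0$ for small $t$. The maximum principle yields $Z\geq0$, and \eqref{AB} follows with $C_0=a\bar p+a'$.
\end{proof}

\begin{lemma}\label{L.HL}
For all $m\in[2,\infty]$, $0<s<t<T$, $y\in\R^d$ and all streamlines $\xi$,
\begin{equation}\label{HL}
p_m(y,s)\leq C\,\frac ts\left(p_m(\xi(t),t)+\frac{|y-\xi(s)|^2}{t-s}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $m<\infty$ and $\mu(\tau):=\tau e^{C_0\tau}$. Along any $C^1$ curve $\theta$, \eqref{pressure} and \eqref{AB} give
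\[
\frac{d}{d\tau}\Big[\mu\,p^k(\theta(\tau),\tau)\Big]\geq\mu\Big(|\na p^k|^2+(\theta'+b^k)\cdot\na p^k\Big)\geq-\frac\mu4\,\big|\theta'+b^k(\theta,\tau)\big|^2.
\]
Choose $\theta(\tau):=\xi(\tau)+\frac{t-\tau}{t-s}(y-\xi(s))$. It joins $y$ to $\xi(t)$, and
\[
|\theta'+b(\theta,\tau)|\leq(1+LT)\frac{|y-\xi(s)|}{t-s}\quad\text{on }[s,t].
\]
Integrate over $[s,t]$ and let $k\to\infty$. Since $\mu(t)/\mu(s)\leq e^{C_0T}t/s$, we obtain \eqref{HL}.

For $m=\infty$, regard \eqref{HL} as an inequality between the values of $p_m$ at two arbitrary points $(y,s)$ and $(x,t)$, where $\xi$ is the streamline through $(x,t)$. Its coefficients depend continuously on the two points. Translate both points by the same vector of $B_\eps\times(0,\eps)$ and average over that vector. Then let $m\to\infty$ using (L1), and $\eps\to0$ using \eqref{rep}.
\end{proof}

Taking $y=\xi(s)$ shows that positivity persists along streamlines:
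\begin{equation}\label{mono}
\xi(s)\in\Omega_m(s)\ \Longrightarrow\ \xi(t)\in\Omega_m(t)\qquad(0<s\leq t<T,\ \ m\in[2,\infty]).
\end{equation}
Every point of $\Omega_m(0)\times\{0\}$ is a limit of points of $Q_T$ at which $p_m>0$, by continuity or by \eqref{rep}. Therefore
\begin{equation}\label{mono0}
\xi(0)\in\Omega_m(0)\ \Longrightarrow\ \xi(t)\in\overline{\Omega_m(t)}\qquad(0\leq t<T,\ \ m\in[2,\infty]).
\end{equation}

The next lemma converts closeness in $L^1$ into a pointwise bound.

\begin{lemma}\label{L.two}
There is a universal $C_1$ with the following property. Let $m,l\in[2,\infty]$, $0<s<t<T$, $r>0$, and let $\xi$ be a streamline. If $p_l(\xi(t),t)=0$ and $\|p_m-p_l\|_{L^1(Q_T)}\leq r^{d+2}$, then
\[
p_m(y,s)\leq C_1\Big(\frac1s+\frac1{t-s}\Big)r^2\qquad\text{whenever }|y-\xi(s)|\leq r.
\]
\end{lemma}

\begin{proof}
Consider the points $(z,\tau)$ with $\tau$ in the middle third of $(s,t)$ and $|z-\xi(\tau)|<r$. They form a set of measure $\frac13|B_1|r^d(t-s)$, so one of them satisfies
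\[
p_m(z,\tau)\leq p_l(z,\tau)+\frac{Cr^2}{t-s}.
\]
At time $s$, the streamline through this point is within $(1+e^{LT})r$ of $y$. Applying Lemma \ref{L.HL} to $p_m$ on $[s,\tau]$ and to $p_l$ on $[\tau,t]$, we get
\[
p_m(y,s)\leq C\,\frac\tau s\Big(p_m(z,\tau)+\frac{r^2}{t-s}\Big),\qquad p_l(z,\tau)\leq C\,\frac t\tau\cdot\frac{r^2}{t-s}.
\]
The three inequalities give $p_m(y,s)\leq C_1\frac{t}{s(t-s)}r^2$, which is the claim.
\end{proof}

\section{Shrinking of Zero Sets along Streamlines}\label{S.barrier}

We now show that a quadratic bound on the pressure limits the speed at which an empty ball is invaded.

\begin{lemma}\label{L.barrier}
There is a universal $K$ with the following property. Let $m<\infty$ and let $\xi$ be a streamline. Let $A\geq1$ and $r>0$ be $C^1$ functions on $[t_1,t_2]\subset[0,T)$ with
\[
A'\geq0,\qquad r'=-KAr.
\]
Suppose that $p_m(\cdot,t_1)=0$ in $B(\xi(t_1),r(t_1))$, and that $p_m(\cdot,t)\leq A(t)r(t)^2$ on $\pa B(\xi(t),r(t))$ for all $t\in[t_1,t_2]$. Then $p_m(\cdot,t_2)=0$ in $B(\xi(t_2),r(t_2)/2)$.
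\end{lemma}

\begin{proof}
Let $\Psi$ be a smooth function which equals $2\Lambda(2-|z|^{-d-1})$ for $|z|\geq\frac12$ and is negative for $|z|\leq\frac12$. On $\{\Psi>0\}\cap B_1$ we have $1<|z|^{-d-1}<2$, and hence
\[
\Psi\leq2\Lambda,\qquad z\cdot\na\Psi\geq6\Lambda,\qquad|\na\Psi|\leq N:=8(d+1)\Lambda,\qquad\Delta\Psi=-\frac{6(d+1)\Lambda}{|z|^{d+3}}\leq-\Lambda.
\]
Put $K:=N^2+LN$, $D(t):=B(\xi(t),r(t))$ and
\[
\psi(x,t):=A(t)r(t)^2\,\Psi(z),\qquad z:=\frac{x-\xi(t)}{r(t)}.
\]
At points of $D(t)$ where $\psi>0$, we have $\Delta\psi=A\Delta\Psi\leq-\Lambda$ and $|\na\psi|\leq NAr$. Also,
\begin{align*}
\pa_t\psi-b(\xi,t)\cdot\na\psi&=A'r^2\Psi+KA^2r^2\big(z\cdot\na\Psi-2\Psi\big)\\
&\geq(N^2+LN)A^2r^2\ \geq\ |\na\psi|^2+\big(b(x,t)-b(\xi,t)\big)\cdot\na\psi.
\end{align*}
Thus \eqref{super} holds. On $\pa D(t)$ we have $\psi=2\Lambda Ar^2>p_m$. Lemma \ref{L.comp} gives $p_m\leq\psi_+$, and $\psi_+=0$ for $|z|\leq\frac12$.
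\end{proof}

A constant $A$ gives the finite speed of propagation.

\begin{corollary}\label{C.speed}
There are universal $c_2,C_2>0$ with the following property. Let $m<\infty$, $0\leq s\leq t<T$ and $R\geq C_2\sqrt{t-s}$. If $\xi$ is a streamline and $p_m(\cdot,s)=0$ in $B(\xi(s),R)$, then $p_m(\cdot,t)=0$ in $B(\xi(t),c_2R)$. Consequently,
\begin{equation}\label{holder}
d_H\big(\Omega_m(s),\Omega_m(t)\big)\leq C\sqrt{t-s}.
\end{equation}
\end{corollary}

\begin{proof}
Let $c_2:=\frac12e^{-KT}$ and $C_2:=e^{KT}\sqrt{\bar p/T}$. We may assume $s<t$. On $[s,t]$, take $A:=T/(t-s)$ and $r(\tau):=Re^{-KA(\tau-s)}$. Then $r\geq2c_2R$ and $Ar^2\geq\bar p$, so Lemma \ref{L.barrier} applies by \eqref{bound}. It follows that each point of $\Omega_m(t)$ is within $C\sqrt{t-s}$ of $\Omega_m(s)$. The other half of \eqref{holder} follows from \eqref{mono} and \eqref{mono0}.
\end{proof}

\section{Strict Expansion for a Pair of Solutions}\label{S.key}

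Lemma \ref{L.two} supplies the bound that Lemma \ref{L.barrier} requires. Putting them together gives our main estimate.

\begin{proposition}\label{P.key}
There is a universal $\gamma>0$, and for each $\delta>0$ there is $c_\delta>0$ depending only on $\delta$ and universal constants, such that the following holds. Let $m\in[2,\infty)$, $l\in[2,\infty]$, $0\leq s<t<T$ and $0<h\leq c_\delta(t-s)^\gamma$. If $\xi$ is a streamline and
\[
p_m^0=0\ \text{ in }B(\xi(0),\delta),\qquad p_l(\xi(t),t)=0,\qquad\|p_m-p_l\|_{L^1(Q_T)}\leq h^{d+2},
\]
then $p_m(\cdot,s)=0$ in $B(\xi(s),h)$.
\end{proposition}

\begin{proof}
Set
\[
t_1:=(\delta/C_2)^2,\qquad A_1:=1+C_1/t_1,\qquad\gamma:=KC_1,\qquad c_\delta:=\tfrac12c_2\delta\,e^{-KA_1T}\,T^{-\gamma}.
\]
By Corollary \ref{C.speed}, $p_m(\cdot,\tau)=0$ in $B(\xi(\tau),c_2\delta)$ for $\tau\leq\min\{s,t_1\}$. This settles the case $s\leq t_1$. If $s>t_1$, define on $[t_1,s]$
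\[
A(\tau):=A_1+\frac{C_1}{t-\tau},\qquad r(\tau):=c_2\delta\,e^{-KA_1(\tau-t_1)}\Big(\frac{t-\tau}{t-t_1}\Big)^\gamma.
\]
Then $A'\geq0$, $r'=-KAr$, $r(t_1)=c_2\delta$ and $r\geq2h$. By the last inequality, Lemma \ref{L.two} applies at each time $\tau\in[t_1,s]$ with radius $r(\tau)$. It gives $p_m(\cdot,\tau)\leq A(\tau)r(\tau)^2$ on $\pa B(\xi(\tau),r(\tau))$, and Lemma \ref{L.barrier} concludes the proof.
\end{proof}

The only role of (S) is to provide the initial gap $\delta$. Given $\eta\in(0,T)$, fix a small $\tau\leq\eta/2$ and put $\delta:=\frac12e^{-LT}r_\tau$. Then, for all $m<\infty$ and all streamlines $\xi$,
\begin{equation}\label{gap}
p_m(\xi(t),t)=0\ \text{ for some }t\geq\eta/2\quad\Longrightarrow\quad p_m^0=0\ \text{ in }B(\xi(0),2\delta).
\end{equation}
Indeed, if this ball met $\Omega_m(0)$, then (S) would give $\xi(\tau)\in\Omega_m(\tau)$, contradicting \eqref{mono}.

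The case $l=m$ of Proposition \ref{P.key} now recovers \cite[Proposition 5.8]{TZ}. This corollary is not used in Section \ref{S.conv}.

\begin{corollary}\label{C.strict}
Assume {\rm(S)} and let $\eta\in(0,T)$. There are $c_*,r_*>0$, independent of $m\in[2,\infty)$, such that for every $t\in[\eta,T)$ and every streamline with $\xi(t)\in\Gamma_m(t)$,
\begin{gather*}
p_m(\cdot,t-s)=0\ \text{ in }B(\xi(t-s),c_*s^\gamma)\qquad(0<s\leq t),\\
\frac1{|B_r|}\int_{B(\xi(t),r)}p_m(x,t)\,dx\geq c_*r^{2-1/\gamma}\qquad(0<r<r_*).
\end{gather*}
\end{corollary}

\begin{proof}
By \eqref{gap} and Proposition \ref{P.key}, $p_m(\cdot,t-s)=0$ in $B(\xi(t-s),h)$ for $h:=c_\delta s^\gamma$. Now let $s\leq\eta/2$. The conclusion of Lemma \ref{L.barrier} on $[t-s,t]$, with $A=T/s$ and initial radius $h$, is false because $\xi(t)\in\Gamma_m(t)$. So $p_m(y,\tau)\geq ch^2/s$ for some $\tau\in[t-s,t]$ and $|y-\xi(\tau)|\leq h$. By \eqref{HL} along the streamline through $(y,\tau)$, we get $p_m(y',t)\geq ch^2/s$ at a point with $|y'-\xi(t)|\leq e^{LT}h$. By \eqref{AB}, $\Delta p_m(\cdot,t)\geq-C/\eta$ in distributions. Hence the mean of $p_m(\cdot,t)$ over $B(y',h)$ is at least $(c/s-C/\eta)h^2$. For small $s$, this gives the second claim with $r=(1+e^{LT})h$.
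\end{proof}

\section{Convergence of the Free Boundaries}\label{S.conv}

Let $\Sigma$ be the closure of $\{p_\infty>0\}$ in $\R^d\times[0,T)$. By \eqref{rep}, $p_\infty$ has positive integral over every neighborhood of a point of $\Sigma$. We begin with the supports, for which (S) is not required.

\begin{theorem}\label{T.supp}
Assume {\rm(A1)--(A3)}, {\rm(L1)} and {\rm(L2)}. There is a universal $C$ such that, for every $r\in(0,1)$, there is $M$ for which
\[
d\big(x,\Omega_l(t)\big)\leq Cr\qquad\text{for all }t\in[0,T)\text{ and }x\in\Omega_m(t)
\]
whenever $m\in[M,\infty]$ and $l\in[M,\infty)$. If {\rm(L3)} holds, then $l=\infty$ is allowed as well.
\end{theorem}

\begin{proof}
Put $\delta:=r$ and $h:=c_\delta r^{2\gamma}$. Choose $M$ so that
\[
\|p_m-p_l\|_{L^1(Q_T)}\leq h^{d+2}\qquad\text{and}\qquad d_H(\Omega_m(0),\Omega_l(0))<r
\]
for all finite $m\geq M$ and all $l$ allowed in the statement.

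Let $m<\infty$, $x\in\Omega_m(t)$ and $s:=(t-r^2)_+$. By \eqref{holder}, there is a streamline with $\xi(s)\in\Omega_m(s)$ and $|\xi(t)-x|\leq Cr$. If $\xi(t)\in\Omega_l(t)$, we are done. Otherwise $B(\xi(0),r)$ meets $\Omega_m(0)$: this is trivial if $s=0$, and follows from Proposition \ref{P.key} if $s=t-r^2$. Then $B(\xi(0),2r)$ meets $\Omega_l(0)$, and \eqref{mono0} gives $d(\xi(t),\Omega_l(t))\leq2e^{LT}r$.

For $m=\infty$ we prove slightly more:
\begin{equation}\label{sigma}
d\big(x,\Omega_l(t)\big)\leq Cr\qquad\text{whenever }(x,t_0)\in\Sigma,\ t\in[0,T)\text{ and }|t-t_0|\leq r^2.
\end{equation}
By (L1), there is a finite $j\geq M$ such that $p_j$ is positive somewhere within distance $r^2$ of $(x,t_0)$. By \eqref{holder}, $d(x,\Omega_j(t))\leq Cr$. The finite case, applied to $j$ and $l$, now gives \eqref{sigma}.
\end{proof}

We turn to the free boundaries. As explained in \cite{TZ}, they must be compared at slightly different times, because a hole may close earlier for one solution than for another.

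\begin{theorem}\label{T.fb}
Assume {\rm(A1)--(A3)}, {\rm(L1)}, {\rm(L2)} and {\rm(S)}. There is a universal $C$ such that, for every $\eta\in(0,T)$ and $0<r<\min\{1,\eta/4\}$, there is $M$ with the following properties. Let $l\in[M,\infty]$ and $t_0\in[\eta,T)$.
\begin{enumerate}[\rm(1)]
\item If $m\in[M,\infty)$ and $x_0\in\Gamma_m(t_0)$, then
\begin{align}
d\big(x_0,\Omega_l(t_0-s)\big)&\leq Cr\qquad\text{for all }s\in[0,r^2],\label{in}\\
d\big(x_0,\Omega_l(t_0-s)^c\big)&\leq Cs\qquad\text{for all }s\in[r^2,r],\label{out}\\
d\big(x_0,\Gamma_l(t_0-r^2)\big)&\leq Cr.\label{fb}
\end{align}
\item If {\rm(L3)} holds, then \eqref{in}--\eqref{fb} also hold whenever $(x_0,t_0)\in\pa\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
A ball that meets a set and its complement also meets its boundary. So \eqref{fb} follows from \eqref{in} and \eqref{out} with $s=r^2$, and it suffices to prove those two. Take $\delta$ from \eqref{gap} and put $h:=c_\delta(r^2/2)^\gamma$. Choose $M$ at least as large as in Theorem \ref{T.supp}, and such that
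\[
\|p_j-p_l\|_{L^1(Q_T)}\leq h^{d+2}\quad(j,l\in[M,\infty]),\qquad d_H(\Omega_j(0),\Omega_l(0))<\delta\quad(j,l\in[M,\infty)).
\]

\emph{Proof of \eqref{out} in part (1).} We claim that, for $m\in[M,\infty)$, $t\geq\eta/2$ and any streamline $\xi$,
\begin{equation}\label{zero}
p_m(\xi(t),t)=0\quad\Longrightarrow\quad p_l(\xi(\tau),\tau)=0\quad\text{for all }l\in[M,\infty],\ 0\leq\tau<t-r^2/2.
\end{equation}
For finite $l$, \eqref{gap} and the choice of $M$ give $p_l^0=0$ in $B(\xi(0),\delta)$. By Proposition \ref{P.key}, with $m$ and $l$ exchanged, $p_l$ vanishes on the tube $\{(x,\tau):|x-\xi(\tau)|<h,\ 0\leq\tau<t-r^2/2\}$. This tube does not depend on $l$, so $p_\infty$ vanishes on it too, by (L1) and \eqref{rep}. This proves \eqref{zero}. Applying it to the streamline through $(x_0,t_0)$, with $t=t_0$ and $\tau=t_0-s$, gives \eqref{out}.

\smallskip
\emph{Proof of \eqref{in} in part (1).} Let $t:=t_0-s$ and $t':=t-r^2\geq\eta/2$. The point $x_0$ is within $Cr$ of $\Omega_m(t')$ by \eqref{holder}, and within $Cr$ of its complement by \eqref{mono}. Hence there is a streamline $\zeta$ with
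\[
\zeta(t')\in\Gamma_m(t')\qquad\text{and}\qquad|\zeta(t)-x_0|\leq Cr.
\]
Since $p_m(\zeta(t'),t')=0$, \eqref{gap} gives $p_m^0=0$ in $B(\zeta(0),\delta)$. If $p_l(\zeta(t),t)$ were zero, Proposition \ref{P.key} would make $p_m(\cdot,t')$ vanish near the free boundary point $\zeta(t')$, which is impossible. Thus $\zeta(t)\in\Omega_l(t)$, and \eqref{in} follows.

\smallskip
\emph{Proof of part (2).} Here \eqref{in} is a case of \eqref{sigma}. For \eqref{out}, pick $(x_1,t_1)\in Q_T\setminus\Sigma$ at distance less than $r^2/2$ from $(x_0,t_0)$. Then $d(x_1,\Omega_\infty(t_1))>0$. By Theorem \ref{T.supp}, used with $l=\infty$ and a small enough radius, $p_m(x_1,t_1)=0$ for some finite $m\geq M$. Let $\xi$ be the streamline through $(x_1,t_1)$. For $s\in[r^2,r]$ we have $t_0-s<t_1-r^2/2$, so \eqref{zero} gives $\xi(t_0-s)\notin\Omega_l(t_0-s)$ for every $l\in[M,\infty]$. As $|\xi(t_0-s)-x_0|\leq Cs$, this proves \eqref{out}. The auxiliary index $m$ depends on the point, but $M$ does not.
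\end{proof}

\begin{remark}\label{R.compare}
Theorem \ref{T.supp} contains Theorems 6.2 and 6.4(1) of \cite{TZ}. Parts (1) and (2) of Theorem \ref{T.fb} contain Theorems 6.3 and 6.4(2) there. The formulations differ in two respects.

First, those theorems take as a hypothesis the conclusion of \cite[Proposition 5.8]{TZ}, which is derived there from (S). That conclusion in turn implies (S). It says that $\Omega_m(\tau)$, transported backward for a short time $s$, contains a neighborhood of $\Omega_m(\tau-s)$ whose width is independent of $m$. By \eqref{mono0}, the closure of $\Omega_m(\tau-s)$ contains the transported initial support, and (S) follows by flowing forward to time $\tau$.

Second, \cite[Theorem 6.4(2)]{TZ} concerns the ``good part'' of the limiting free boundary. Every space-time neighborhood of a point in that part contains a non-empty open set on which $p_\infty$ is essentially positive, and another on which $p_\infty=0$. All such points belong to $\pa\Sigma$.
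\end{remark}

\end{document}
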